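\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{booktabs}
\begin{document}

\title{Universal higher-twist corrections to $\pi^0$, $K_S^0$ and $\eta$ production from the string area law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The BESIII spectra of $\pi^0$, $K_S^0$ and $\eta$ mesons have been described by twist-4 and twist-6 terms with six fitted parameters per hadron. We derive these terms, and all higher integer power corrections, from the Lund area law. We solve the law for the single-hadron spectrum of a quark--antiquark string at finite energy and find that the corrections are universal. The $N$th light-cone moment of a jet is multiplied by $1+a(N-1)/(bQ^2)+\dots$, where $a$ and $b$ are the Lund parameters. The whole series is independent of hadron species, masses, flavour weights, transverse momenta and decays. The remainder, for energy-averaged spectra, is controlled by a spectral gap, and we prove that it lies beyond twist 4 for light-meson chains without flavour memory. A sum rule then expresses $a/b$ through leading-twist fragmentation functions, so the twist-4 term has no parameter of its own. These are results about the area law rather than full QCD, and no new fit is performed.
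\end{abstract}

\maketitle

\section{Introduction}

Fragmentation functions (FFs) give the number density of hadrons in a parton jet. Collinear factorization relates them to single-inclusive annihilation (SIA), $e^+e^-\to hX$, up to corrections suppressed by powers of the collision energy $Q$. The BESIII measurements of $\pi^0$, $K_S^0$ and $\eta$ production at $Q=2.0$--$3.67$~GeV \cite{BES1,BES2} lie in a region where these corrections can be large.

Several groups have studied this region. Li, Anderle, Xing and Zhao (LAXZ) \cite{LAXZ} described the BESIII and high-energy data together at next-to-next-to-leading order (NNLO) by adding $1/Q^2$ and $1/Q^4$ terms with eighteen free parameters in total. The neutral-meson FFs were later refitted in Refs.~\cite{NPCn,Aidala}. For charged hadrons, leading twist at NNLO was found to be adequate for $Q>3$~GeV and hadron energies above $0.8$~GeV \cite{NPC,BES3}.

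Much less is known about the corrections themselves. The twist-4 operators were classified by Balitsky and Braun \cite{BB}. Renormalon calculations \cite{DW,BBM} suggest a shape but leave the normalization free. The recent tree-level analysis of Zhao, Deng, Liu and Yang \cite{Zhao} contains three unknown twist-4 functions in the unpolarized cross section. It estimates one of them, the longitudinal one, in a spectator model. Hadronization models have been reported to give $1/Q$ corrections, in conflict with the operator analysis \cite{BBM}.

The Lund area law \cite{AGS,Book} is a natural setting for a complete calculation. It describes a confining string, conserves energy and momentum exactly, and underlies the generator used by BESIII \cite{AH,BES1}. Its total weight is known to grow as $(Q^2)^a$ \cite{AGS}. Andersson and Hu \cite{AH} worked out few-body states. The closest earlier work is that of Andersson and S\"oderberg \cite{AS}, who diagonalized the transfer operator with a view to the region away from the string ends. Menzo \cite{Menzo} recently treated the conservation laws as a conditioning of the cascade, in the chiral limit. To our knowledge, the power corrections to the inclusive spectrum have not been derived.

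In this study we obtain them in closed form at every integer twist. The key step is that a Laplace transform in $Q^2$ turns a finite string into a segment of an infinite-energy jet. We then use two standard tools: the Mellin solution of a cascade \cite{FF} and the analysis of inclusive spectra by poles in the boost variable \cite{Mueller}.

Section~\ref{sec:obs} defines the observable and the model. Section~\ref{sec:ana} gives the exact solution and its expansion. Section~\ref{sec:res} presents the higher-twist coefficients, and Sec.~\ref{sec:sum} summarizes.

\section{Physical observable}
\label{sec:obs}

We consider the normalized spectrum in $z=2E_h/Q$, with $s=Q^2$. LAXZ write it as
\begin{equation}
F^h\equiv\frac{1}{\sigma_{\rm tot}}\frac{d\sigma^h}{dz}
=F^h_{\rm LT}\left[1+\frac{C_{T4}(z)}{Q^2}+\frac{C_{T6}(z)}{Q^4}\right],
\label{eq:ansatz}
\end{equation}
and fit each coefficient with the form $h_0z^{h_1}(1+h_2z)$. Like them, we call the $1/Q^2$ and $1/Q^4$ terms twist 4 and twist 6.

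We work at zeroth order in $\alpha_s$, where the photon creates a straight $q\bar q$ string. A hadron has transverse mass $m_T=(m^2+p_T^2)^{1/2}$ relative to the string axis, and light-cone fractions
\begin{equation}
\begin{gathered}
x=\frac{E+p_L}{Q},\qquad y=\frac{E-p_L}{Q},\\
xy=\frac{m_T^2}{s},\qquad z=x+y .
\end{gathered}
\label{eq:kin}
\end{equation}
Order the primary hadrons by rank from the quark end. The area law \cite{AGS} gives an $n$-hadron state the weight
\begin{align}
d\Gamma_n={}&\prod_{j=1}^n\nu^{h_j}_{\alpha_{j-1}\alpha_j}\frac{dx_j}{x_j}\;
\delta\Big(1-\sum_jx_j\Big)\nonumber\\
&\times\delta\Big(s-\sum_j\frac{m_{Tj}^2}{x_j}\Big)\,e^{-bA},
\label{eq:law}\\
A={}&\sum_j\frac{m_{Tj}^2}{x_j}\sum_{i\ge j}x_i .\nonumber
\end{align}

The index $h$ specifies a species and its $p_T$. It runs over a finite list with $m_T>0$; an integral over a bounded $p_T$ range works equally well. The label $\alpha_j$ of a string break runs over any finite set. It can record flavour, spin, and the transverse momentum of the break on an arbitrarily fine grid. The end labels $\alpha_0=\alpha$ and $\alpha_n=\beta$ are fixed by the primary quark.

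The weights $\nu^h_{\alpha\beta}\ge0$ are arbitrary, provided that the matrix $\sum_h\nu^h$ is irreducible. Reversing the ranks exchanges $x$ with $y$, transposes $\nu^h$ and leaves $A$ unchanged.

The probability of a state is $d\Gamma_n/g(s)$, where $g$ is the sum of Eq.~\eqref{eq:law} over all states. The basic quantities are the moments
\begin{equation}
M^h(N,s)=\Big\langle\sum_{j:\,h_j=h}x_j^{N-1}\Big\rangle,
\qquad {\rm Re}\,N\ge1 .
\end{equation}

\section{OUTLINE OF THE ANALYSIS}
\label{sec:ana}

\subsection{String framework}

Put $\lambda_h=bm_{Th}^2$ and define the following matrices in label space:
\begin{align}
k^h(u)&=\frac{\nu^h}{1-u}\,e^{-\lambda_h/(1-u)},\\
\kappa^h_N(J)&=\int_0^1du\,u^J(1-u)^{N-1}k^h(u),\\
\hat k(J)&=\sum_h\kappa^h_1(J),\qquad \rho(J)=[1-\hat k(J)]^{-1}.
\end{align}
The function $k^h$ is smooth on $[0,1]$, and all its derivatives vanish at $u=1$. Integrating by parts $l$ times gives
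\begin{equation}
\kappa^h_N(J)=\frac{(-1)^l}{(J+1)_l}\int_0^1du\,u^{J+l}\,
\partial_u^l\big[(1-u)^{N-1}k^h\big],
\label{eq:parts}
\end{equation}
where $(\cdot)_l$ is the rising factorial. Thus $\kappa_N^h$ is meromorphic in $J$, with at most simple poles at $J=-1,-2,\dots$. In vertical strips it falls faster than any power of ${\rm Im}\,J$, with constants that are polynomial in $N$ at fixed ${\rm Re}\,N$.

For real $J>-1$, the Perron--Frobenius eigenvalue of $\hat k(J)$ decreases strictly from infinity to zero. The Lund parameter $a$ is the point where it equals one, and we assume $a>0$. Let $v$ and $\bar v$ be the positive right and left eigenvectors at $J=a$, with $\bar v^Tv=1$. Near this point,
\begin{equation}
\rho(J)=\frac{v\bar v^T}{\chi\,(J-a)}+O(1),\qquad
\chi=-\bar v^T\hat k'(a)v>0 .
\label{eq:pole}
\end{equation}
Elsewhere on ${\rm Re}\,J\ge a$, every nonzero entry of $\hat k(J)$ is smaller in modulus than at $J=a$, so $\rho$ is regular. Since $\hat k\to0$ at large $|{\rm Im}\,J|$, each vertical strip contains finitely many poles of $\rho$. There is therefore a \emph{gap} $\delta>0$, the largest number such that $a$ is the only pole of $\rho$ with ${\rm Re}\,J>a-\delta$.

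Now take the Laplace transforms
\begin{equation}
\begin{aligned}
{\cal G}(w)&=\int ds\,e^{-bws}g(s),\\
{\cal M}^h(N,w)&=\int ds\,e^{-bws}g(s)M^h(N,s).
\end{aligned}
\end{equation}
Introduce $W_0=1+w$, $W_j=W_{j-1}-x_j$ and $u_j=W_j/W_{j-1}$. The constraint $\sum_jx_j=1$ becomes $W_n=w$. On this constraint $W_{j-1}=w+\sum_{i\ge j}x_i$, so that
\begin{equation}
bA+bws=\sum_j\frac{\lambda_{h_j}}{1-u_j},\qquad
\frac{dx_j}{x_j}=\frac{du_j}{1-u_j}.
\end{equation}
The transformed weight is simply $\prod_jk^{h_j}(u_j)\,du_j\;\delta(W_n-w)$. It describes a scale-invariant chain that runs from $1+w$ down to $w$.

Treat the two end points as independent for a moment, and integrate over the lower one with weight $w^J$. This inserts $W_0^J\prod_ju_j^J$. A hadron observed at rank $i$ supplies the further factor
\begin{equation}
x_i^{N-1}=W_0^{N-1}(1-u_i)^{N-1}\prod_{j<i}u_j^{N-1}.
\end{equation}
The sums over the hadrons before and after it are geometric series, convergent for ${\rm Re}\,J>a$. Inverting the Mellin transform and setting $W_0=1+w$ gives
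\begin{align}
{\cal G}={}&\int\frac{dJ}{2\pi i}\,\frac{(1+w)^J}{w^{J+1}}\,[\rho(J)-1]_{\alpha\beta},
\label{eq:G}\\
{\cal M}^h={}&\int\frac{dJ}{2\pi i}\,\frac{(1+w)^{J+N-1}}{w^{J+1}}\nonumber\\
&\times\big[\rho(J+N-1)\,\kappa^h_N(J)\,\rho(J)\big]_{\alpha\beta}.
\label{eq:M}
\end{align}
The contour is vertical with ${\rm Re}\,J>a$, and both integrals converge absolutely by Eq.~\eqref{eq:parts}. These formulas are exact for all $w>0$, so they determine the spectrum at every energy.

The leading-twist FF of the model is that of the usual Lund cascade, whose splitting function is
\begin{equation}
f^h_{\alpha\alpha'}(z)=\frac{\nu^h_{\alpha\alpha'}v_{\alpha'}}{v_\alpha}\,
\frac{(1-z)^a}{z}\,e^{-\lambda_h/z}.
\label{eq:f}
\end{equation}
It is normalized because $\hat k(a)v=v$. Summing over ranks gives the moments $\int dz\,z^{N-1}D(z)$ of the quark FF $D^h$ and the antiquark FF $\bar D^h$:
\begin{equation}
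\begin{aligned}
D^h(N)&=[\rho(a+N-1)\,\kappa^h_N(a)\,v]_\alpha/v_\alpha,\\
\bar D^h(N)&=[\bar v^T\kappa^h_N(a)\,\rho(a+N-1)]_\beta/\bar v_\beta .
\end{aligned}
\label{eq:D}
\end{equation}
These expressions also define the continuation to ${\rm Re}\,N\le1$.

\subsection{Higher-twist effect evaluation}

The exact spectrum has a threshold singularity for every exclusive channel, so we expand its average over energy. Fix $0<\gamma<\delta$ and an integer $r>\gamma$. We write $X\simeq Y$ if
\begin{equation}
\int ds\,s^re^{-rs/S}\,[X(s)-Y(s)]=O\big(S^{r+1+a-\gamma}\big)
\label{eq:avg}
\end{equation}
as $S\to\infty$. The weight peaks at $s=S$ with relative width about $r^{-1/2}$, which can be made as small as desired. For quantities of size $s^a$, Eq.~\eqref{eq:avg} means agreement up to a relative error $O(S^{-\gamma})$. All series below are truncated at that order.

Our main result is
\begin{align}
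g\simeq{}&c\,(bs)^aZ(1),\label{eq:g}\\
gM^h(N)\simeq{}&c\,(bs)^a\Big[Z(N)\,D^h(N)\nonumber\\
&+\Big(\frac{m_T^2}{s}\Big)^{N-1}Z(2-N)\,\bar D^h(2-N)\Big],
\label{eq:main}
\end{align}
where $c=b\,v_\alpha\bar v_\beta/[\chi\,\Gamma(a+1)]$ and
\begin{equation}
Z(N)=\sum_{l\ge0}\frac{(-a)_l\,(1-a-N)_l}{l!\,(bs)^l}.
\label{eq:Z}
\end{equation}
It holds for ${\rm Re}\,N\ge1$, apart from the isolated values $N=1$ and $N=a+2,a+3,\dots$, where poles merge. The two terms are the quark and antiquark jets. The second is dropped when ${\rm Re}\,N>1+\gamma$. The line ${\rm Re}\,N=1$ gives the Fourier modes in rapidity, so slow hadrons are included.

To derive this, note that the average in Eq.~\eqref{eq:avg} is obtained by applying $(-\partial_w/b)^r$ at $w=r/(bS)$. Under this operation, $w^{-\sigma-1}$ gives the same result as the function $b(bs)^\sigma/\Gamma(\sigma+1)$ whenever ${\rm Re}\,\sigma>-r-1$.

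Move the contour of Eq.~\eqref{eq:M} to ${\rm Re}\,J=a-\gamma$, increasing $\gamma$ slightly if a pole lies on this line. Both factors $\rho$ are bounded there. By Eq.~\eqref{eq:parts}, the $r$th derivative of the remaining integral is $O(w^{\gamma-a-1-r})$, which is the error allowed in Eq.~\eqref{eq:avg}. Three kinds of poles are crossed.

(i) The pole of $\rho(J)$ at $J=a$ gives, by Eqs.~\eqref{eq:pole} and \eqref{eq:D},
\begin{equation}
\frac{v_\alpha\bar v_\beta}{\chi}\,\frac{(1+w)^{a+N-1}}{w^{a+1}}\,D^h(N).
\label{eq:res1}
\end{equation}
Expand the numerator in $w$ and use $\Gamma(a+1)/\Gamma(a+1-l)=(-1)^l(-a)_l$. The result is the first term of Eq.~\eqref{eq:main}. The same step applied to Eq.~\eqref{eq:G} gives Eq.~\eqref{eq:g}.

(ii) The pole of $\rho(J+N-1)$ lies at $J=a+1-N$. The substitution $u=t/(1+t)$ shows that
\[
\kappa^h_N(J)=\nu^he^{-\lambda_h}\,\Gamma(J+1)\,U(J+1,2-N,\lambda_h),
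\]
where $U$ is the confluent hypergeometric function. Kummer's relation $U(p,q,\lambda)=\lambda^{1-q}U(p-q+1,2-q,\lambda)$ \cite{DLMF} then gives
\begin{equation}
\frac{\kappa^h_N(a+1-N)}{\Gamma(a+2-N)}=\lambda_h^{N-1}\,\frac{\kappa^h_{2-N}(a)}{\Gamma(a+1)} .
\label{eq:kummer}
\end{equation}
The residue is therefore
\[
\frac{v_\alpha\bar v_\beta}{\chi}\,\frac{(1+w)^a}{w^{a+2-N}}\,
\frac{\Gamma(a+2-N)}{\Gamma(a+1)}\,\lambda_h^{N-1}\bar D^h(2-N).
\]
Expanding $(1+w)^a$ gives the second term of Eq.~\eqref{eq:main}.

(iii) The simple poles of $\kappa_N^h$ at negative integers give functions regular at $w=0$. They contribute $O(1)$, which is within the error. This completes the derivation.

The result survives decays that are covariant under boosts along the string, in particular isotropic ones. A daughter takes a fraction $\zeta$ of the parent's $x$, and the joint distribution of $\zeta$ and the daughter's $p_T$ does not depend on $x$ or $s$. Both sides of Eq.~\eqref{eq:main} are therefore multiplied by $\zeta^{N-1}$ and averaged. In the first term this produces the daughter's FF. It does so in the second term too, because the daughter's share of $y$ is $m_{T,{\rm daughter}}^2/(\zeta\,m_{T,{\rm parent}}^2)$. From now on $h$ may be a final $\pi^0$, $K_S^0$ or $\eta$, with all feed-down included.

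\section{RESULTS}
\label{sec-res}\label{sec:res}

\subsection{Twist-4 and twist-6 coefficients}

A factor $1/s$ in Eq.~\eqref{eq:avg} only lowers $r$ by one, so we may divide Eq.~\eqref{eq:main} by Eq.~\eqref{eq:g}. Take ${\rm Re}\,N>1+\gamma$ and average with the positive weight $g(s)s^re^{-rs/S}$. Up to $O(S^{-\gamma})$ we find $M^h=\Xi\,D^h(N)$, where, with $\omega=N-1$,
\begin{equation}
\Xi=\frac{Z(N)}{Z(1)}=1+\frac{a\,\omega}{bs}
+\frac{a\,\omega\,[(a-1)\omega+1-3a]}{2(bs)^2}+\dots
\label{eq:Xi}
\end{equation}
\emph{This series depends on the hadronization dynamics only through $a$ and $b$.} Masses, flavour weights, transverse momenta and branching ratios enter only through the leading-twist FF.

The error bounds are polynomial in ${\rm Im}\,N$. We can therefore invert the Mellin transform against any smooth test function with compact support in $x>0$. In $x$ space, $\omega$ becomes the operator $\Theta$ defined by $\Theta D=-\partial_x(xD)$.

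To pass to $z=x+y$, take a smooth test function $\phi(z)$ with compact support in $z\ge z_0>0$. By Eq.~\eqref{eq:kin}, a hadron that contributes at large $s$ has one of $x,y$ of order $1/s$, so the two jets separate. For the quark jet we expand $\phi(x+m_T^2/xs)$ in powers of $1/s$. At most $2/z_0$ hadrons have $x\ge z_0/2$, so the Taylor remainder is uniformly of the order of the first omitted term. The antiquark jet follows by reversing the ranks. Define
\begin{equation}
{\cal D}_j(z)=\sum_q\frac{e_q^2}{\sum_{q'}e_{q'}^2}\sum_{p_T}m_T^{2j}\,
\big[D^h_q+\bar D^h_q\big](z,p_T).
\end{equation}
After integration by parts, and with each flavour averaged using its own $g$,
\begin{equation}
F^h=\sum_{j\ge0}\frac1{j!}\Big(-\frac{\partial_z}{Q^2}\Big)^j
\Big[\frac{\Xi(\Theta)\,{\cal D}_j}{z^j}\Big]+O(Q^{-2\gamma}).
\label{eq:F}
\end{equation}
The leading term is $F^h_{\rm LT}={\cal D}_0$, and the coefficients of Eq.~\eqref{eq:ansatz} are
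\begin{align}
{\cal D}_0\,C_{T4}={}&-\frac ab\,\partial_z(z{\cal D}_0)-\partial_z\frac{{\cal D}_1}{z},
\label{eq:C4}\\
{\cal D}_0\,C_{T6}={}&\frac{a}{2b^2}\,\Theta\big[(a-1)\Theta+1-3a\big]{\cal D}_0\nonumber\\
&-\frac ab\,\partial_z\frac{\Theta{\cal D}_1}{z}+\frac12\,\partial_z^2\frac{{\cal D}_2}{z^2}.
\label{eq:C6}
\end{align}
These include the hadron mass. For $K_S^0$ and $\eta$, LAXZ first remove a mass correction \cite{AKKO} by using the variable $\xi=(E+|\vec p\,|)/Q$. Since $\xi=x+p_T^2/(xs)+O(s^{-2})$, their $C_{T4}$ is given by Eq.~\eqref{eq:C4} with $z\to\xi$ and $m_T^2\to p_T^2$.

If $\delta>1$, even $a/b$ can be eliminated. By definition, $\sum_h\kappa_2^h(a-1)=\hat k(a-1)-\hat k(a)$. Acting on $v$ and multiplying by $\rho(a-1)$ gives $-v$. Equation~\eqref{eq:kummer} at $N=2$ reads $\kappa^h_2(a-1)=\lambda_h\kappa_0^h(a)/a$. Together these give $\sum_h\lambda_hD^h(N{=}0)=-a$.

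Now let $H_h$ be the residue of $D^h(N)$ at $N=1$, which is the height of the rapidity plateau. Shifting the inverse Mellin contour gives $zD^h(z)=H_h+O(z^\gamma)$ with $\gamma>1$. Writing out the continuation to $N=0$ yields the sum rule
\begin{equation}
\frac ab=\sum_hm_{Th}^2\int_0^\infty\frac{dz}{z^2}\,\big[H_h-zD^h(z)\big],
\label{eq:sum}
\end{equation}
with $D^h=0$ for $z>1$. Decays conserve $\sum m_T^2/x$, so the sum may run over the final hadrons of one jet. Equations~\eqref{eq:C4} and \eqref{eq:sum} fix the entire twist-4 term from leading-twist distributions.

\subsection{Size of the remainder}

A further pole $J_1$ of $\rho$ adds a series starting at $(bs)^{J_1-a}$, in general a non-integer power. Twist 4 is guaranteed to be the leading correction if $\delta>1$, and twist 6 the next one if $\delta>2$.

We now bound $\delta$ for a chain with a single label, in which species are produced without flavour memory. Put $K(z)=\sum_hk^h(1-z)$ and $u=1-z$. Integration by parts gives $(J+1)\hat k(J)=\int_0^1dz\,u^{J+1}K'(z)$. Using $\hat k(a)=1$,
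\begin{equation}
\frac{(J+1)[1-\hat k(J)]}{J-a}=1+\int_0^1dz\,K'(z)\,\frac{u^{a+1}-u^{J+1}}{J-a}.
\label{eq:gap}
\end{equation}
The last fraction equals $u^{a+1}\int_0^{-\ln u}dt\,e^{-(J-a)t}$. For ${\rm Re}\,J\ge a-1$ its modulus is at most $zu^a$. Also,
\[
zK'(z)=\sum_h\Big(\frac{\lambda_h}{z}-1\Big)k^h(1-z).
\]
Hence the right side of Eq.~\eqref{eq:gap} has no zero in this closed half-plane, and $\delta>1$, provided that
\begin{equation}
\Big\langle\,\Big|\frac{bm_T^2}{z}-1\Big|\,\Big\rangle_f<1 .
\label{eq:crit}
\end{equation}
The average is over hadron types and $z$ with the splitting function \eqref{eq:f}.

This condition holds for \emph{every} spectrum with $a\le1$ and $bm_T^2\le0.9$. By linearity it is enough to consider one type. The variable $\tau=\lambda/z$ then has a density proportional to
\[
P_{\lambda,a}(\tau)=(1-\lambda/\tau)^a\,e^{-\tau}/\tau,\qquad\tau>\lambda .
\]
We need $\int qP_{\lambda,a}<0$ for $q(\tau)=|\tau-1|-1$, which is negative for $0<\tau<2$ and positive for $\tau>2$. The ratio $R=P_{0.9,1}/P_{\lambda,a}$ is nondecreasing in $\tau$, so $q\,[R-R(2)]\ge0$. Dropping the negative contribution of $\tau<1$, we obtain
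\begin{align}
R(2)\int qP_{\lambda,a}&\le\int qP_{0.9,1}\nonumber\\
&<\int_1^\infty d\tau\,\Big(1-\frac{2.9}{\tau}+\frac{1.8}{\tau^2}\Big)e^{-\tau}\nonumber\\
&=2.8\,e^{-1}-4.7\,E_1(1)<0 .
\end{align}
The two terms in the last line are $1.0301$ and $1.0311$.

For the values $b=0.58$~GeV$^{-2}$ and $a=0.3$--$0.5$ quoted in Ref.~\cite{AH}, this covers $m_T\le1.24$~GeV. That range contains the pseudoscalar and vector nonets with $p_T$ up to $0.7$~GeV. In these chains there is no $1/Q$ correction at fixed $z$, in agreement with the operator analysis \cite{BB}.

The same bound applies to a chain with flavour labels if $\hat k(J)$ is such a scalar function times a rank-one projector. By Hurwitz's theorem it persists under sufficiently weak departures from that form. For a general flavour dependence we have proved only $\delta>0$, and the gap must be found from the finite matrix $\hat k(J)$.

\subsection{Two exact checks}

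The first check is momentum conservation. Since $\sum_h\kappa_2^h(J)=\hat k(J)-\hat k(J+1)$, the bracket in Eq.~\eqref{eq:M}, summed over $h$ at $N=2$, equals $\rho(J)-\rho(J+1)$. Therefore
\[
\sum_h{\cal M}^h(2,w)=(1+w){\cal G}-w{\cal G}={\cal G},
\]
as required. In Eq.~\eqref{eq:main}, the quark jet carries the fraction $1+a/(bs)$ at twist 4. The antiquark term supplies $-a/(bs)$, by Eq.~\eqref{eq:sum}.

The second check uses a flat continuous spectrum in $m_T^2$, as in the Artru--Mennessier model \cite{AM}. Then $\sum_hk^h=1+a$ and $D(x)=(1+a)(1-x)^a/x$. The chain from $W$ to $W'$ sums to
\[
\delta(W-W')+(1+a)\,W^aW'^{-a-1}.
\]
Join two such chains by the observed hadron and integrate directly, without Mellin transforms. For $0<x<1$ the Laplace-transformed spectrum is
\begin{equation}
\frac{(1+a)^2}{x}\left[\frac{(1+w-x)^a}{w^{a+1}}-\frac{w\,(1+w)^a}{(w+x)^{a+2}}\right].
\end{equation}
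The first term is the inverse Mellin transform of Eq.~\eqref{eq:res1}, to all orders in $w$. The second is regular at $w=0$ and gives no power correction.

\subsection{Comparison with the fit to BESIII data}

Take ${\cal D}_0\propto z^{\alpha_u}(1-z)^{\beta_u}$ and a constant $\langle m_T^2\rangle=\mu^2$. Equation~\eqref{eq:C4} becomes
\begin{align}
C_{T4}={}&\frac ab\Big[\frac{\beta_uz}{1-z}-1-\alpha_u\Big]\nonumber\\
&+\mu^2\Big[\frac{1-\alpha_u}{z^2}+\frac{\beta_u}{z(1-z)}\Big].
\label{eq:simple}
\end{align}
This identifies the region where leading twist applies. At small $z$ the relative correction is $(1-\alpha_u)\mu^2/(4E_h^2)$. The natural cut is therefore on the hadron energy, as used in Ref.~\cite{NPC}. At large $z$ the correction is $\beta_u(a/b+\mu^2)/[(1-z)Q^2]$, so a cut on the recoil mass is needed as well. The form fitted by LAXZ cannot reproduce this pole at $z=1$.

\begin{table}[t]
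\caption{$C_{T4}$ for $\pi^0$ in GeV$^2$, from Eq.~\eqref{eq:simple} with the illustrative inputs in the text and from the central LAXZ parameters.}
\label{tab:C4}
\begin{tabular}{lccccc}
\toprule
$z$ & 0.2 & 0.4 & 0.6 & 0.8 & 0.9\\
\midrule
Area law & 12.4 & 4.9 & 4.6 & 8.3 & 16.6\\
LAXZ fit & 5.7 & 16.3 & 20.9 & 23.7 & 24.8\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:C4} evaluates Eq.~\eqref{eq:simple} with the LAXZ light-quark exponents $\alpha_u=-0.95$ and $\beta_u=1.92$. We take $a/b=0.69$~GeV$^2$, corresponding to $a=0.4$ and $b=0.58$~GeV$^{-2}$, and the illustrative value $\mu^2=0.2$~GeV$^2$.

The predicted coefficient has the same sign as the fitted one at these points. For $z\ge0.4$ it is smaller by a factor between about $1.5$ and $4.5$. With these inputs the string does not account for the whole fitted term, which can also absorb errors in the leading-twist description. At $z=0.2$ and BESIII energies, $E_h$ is comparable to $m_T$, and a truncated fixed-$z$ series should not be used.

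\section{SUMMARY AND OUTLOOK}
\label{sec:sum}

We have solved the Lund area law for the single-hadron spectrum at finite energy and derived its integer power corrections to all orders. A single series, Eq.~\eqref{eq:Xi}, applies to every hadron, with or without feed-down. Within the model, Eqs.~\eqref{eq:C4} and \eqref{eq:C6} replace the eighteen higher-twist parameters used for $\pi^0$, $K_S^0$ and $\eta$ by leading-twist distributions and the two Lund constants. At twist 4, Eq.~\eqref{eq:sum} removes these constants too.

The derivation concerns a straight string without gluon radiation and spectra averaged over energy. It does not prove the same universality in QCD, and we have not shown that it lowers the $\chi^2$ of a global fit. Combining it with NNLO coefficient functions will require a prescription for their infrared renormalons \cite{DW,BBM}, to avoid double counting.

The result does make a definite prediction for such a fit. Once the transverse-mass term in Eq.~\eqref{eq:C4} is subtracted, the twist-4 correction must be the same multiple of $\partial_z(z{\cal D}_0)$ for every hadron and every $z$.

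\begin{thebibliography}{99}
\bibitem{BES1} M. Ablikim \emph{et al.} (BESIII), arXiv:2211.11253.
\bibitem{BES2} M. Ablikim \emph{et al.} (BESIII), arXiv:2401.17873.
\bibitem{LAXZ} M. Li, D. P. Anderle, H. Xing and Y. Zhao, arXiv:2404.11527.
\bibitem{NPCn} J. Gao \emph{et al.}, Phys. Rev. D \textbf{112}, 054045 (2025), arXiv:2503.21311.
\bibitem{Aidala} C. A. Aidala \emph{et al.}, arXiv:2507.04887.
\bibitem{NPC} J. Gao \emph{et al.}, arXiv:2502.17837.
\bibitem{BES3} M. Ablikim \emph{et al.} (BESIII), arXiv:2502.16084.
\bibitem{BB} I. I. Balitsky and V. M. Braun, Nucl. Phys. B \textbf{361}, 93 (1991).
\bibitem{DW} M. Dasgupta and B. R. Webber, arXiv:hep-ph/9608394.
\bibitem{BBM} M. Beneke, V. M. Braun and L. Magnea, arXiv:hep-ph/9701309.
\bibitem{Zhao} J. Zhao, Y. Deng, T. Liu and W. Yang, arXiv:2602.15331.
\bibitem{AGS} B. Andersson, G. Gustafson and B. S\"oderberg, Z. Phys. C \textbf{20}, 317 (1983).
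\bibitem{Book} B. Andersson, \emph{The Lund Model} (Cambridge University Press, 1998).
\bibitem{AH} B. Andersson and H. Hu, arXiv:hep-ph/9910285.
\bibitem{AS} B. Andersson and F. S\"oderberg, Eur. Phys. J. C \textbf{16}, 303 (2000).
\bibitem{Menzo} T. Menzo, arXiv:2602.12599.
\bibitem{FF} R. D. Field and R. P. Feynman, Nucl. Phys. B \textbf{136}, 1 (1978).
\bibitem{Mueller} A. H. Mueller, Phys. Rev. D \textbf{2}, 2963 (1970).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs.~13.2 and 13.4.
\bibitem{AKKO} S. Albino, B. A. Kniehl, G. Kramer and W. Ochs, Phys. Rev. D \textbf{73}, 054020 (2006).
\bibitem{AM} X. Artru and G. Mennessier, Nucl. Phys. B \textbf{70}, 93 (1974).
\end{thebibliography}

\end{document}
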